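\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Cau}{{\mathcal C}}
\newcommand{\PSH}{{\mathcal{PSH}}}
\newcommand{\sing}{\operatorname{sing}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem+}{Theorem}[section]
\newtheorem{definition+}[theorem+]{Definition}
\newtheorem{lemma+}[theorem+]{Lemma}

\newenvironment{theorem}{\begin{theorem+}\slshape}{\end{theorem+}}
\newenvironment{definition}{\begin{definition+}\normalfont}{\end{definition+}}
\newenvironment{lemma}{\begin{lemma+}\slshape}{\end{lemma+}}
\newenvironment{proof}{\medbreak\noindent{\itshape Proof:}}{\hfill$\square$\medbreak}
\newenvironment{prooftx}[1]{\medbreak\noindent{\itshape #1:}}{\hfill$\square$\medbreak}

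\begin{document}

\title{AN ELEMENTARY PROOF OF THE DISC FORMULA FOR EXTREMAL
$\omega$-PLURISUBHARMONIC FUNCTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Magn\'usson's formula, which expresses the largest
$\omega$-plurisubharmonic minorant of an $\omega$-upper semicontinuous
function as the envelope of a disc functional. The complex manifold and the
closed, positive $(1,1)$-current $\omega$ are arbitrary. The idea is to take
the envelope only over discs that move in holomorphic families, and to glue
such families with the Cauchy transform and the contraction principle. No
Stein theory is needed, and the Poletsky--Rosay theorem, which is the case
$\omega=0$, is obtained rather than assumed.
\end{abstract}


\section{Introduction}\label{intro}

Throughout, $X$ is a connected complex manifold of dimension $n$ and $\omega$
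is a closed, positive $(1,1)$-current on $X$. Near each point
$\omega=dd^c\psi$ for a locally integrable plurisubharmonic (psh) function
$\psi$, called a \emph{local potential}. Two local potentials differ by a
pluriharmonic function, so the sets $\{\psi=-\infty\}$ fit together to a set
$S=\sing(\omega)$ of measure zero.

A function $\phi\colon X\to[-\infty,+\infty]$ is \emph{$\omega$-upper
semicontinuous} ($\omega$-usc) if
$\phi(a)=\limsup_{X\setminus S\ni x\to a}\phi(x)$ for $a\in S$ and if, for
each local potential $\psi$, the sum $\phi+\psi$ is usc off $S$ and locally
bounded above near the points of $S$. Taking upper limits at the points of
$S$ then extends this sum to a usc function $(\phi+\psi)^\star$ with values in
$[-\infty,+\infty)$. An $\omega$-usc function $u$ is
\emph{$\omega$-plurisubharmonic} ($\omega$-psh) if all the functions
$(u+\psi)^\star$ are psh. Here we count the constant $-\infty$ as psh, and we
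write $\PSH(X,\omega)$ for the class of $\omega$-psh functions
$u\not\equiv-\infty$.

Let $D_r=\{\zeta\in\C;|\zeta|<r\}$ and $\D=D_1$, and let $\sigma$ be the
rotation invariant probability measure on $\T=\partial\D$. By $\A_X$ we mean
the set of \emph{closed analytic discs}, the holomorphic maps from a
neighbourhood of $\overline\D$ to $X$. If $f\in\A_X$ and $f(0)\notin S$, then
$f^*\omega$ is the positive measure given locally by $dd^c(\psi\circ f)$, and
its Riesz potential has the value
$$
R_{f^*\omega}(0)=\int_\D\log|\zeta|\,d(f^*\omega)(\zeta)
$$
at the origin. We normalize $dd^c$ by $dd^c\log|\zeta|=\delta_0$. (With
$d^c=i(\overline\partial-\partial)$ the kernel is to be divided by $2\pi$, as
in \cite{Mag12}.)

Our purpose is to give a new proof of the following theorem of Magn\'usson
\cite[Theorem 1.1]{Mag11}.

\begin{theorem}\label{th}
Let $\phi$ be $\omega$-usc on $X$ and put
$\F=\{u\in\PSH(X,\omega);u\leq\phi\}$. If $\F\neq\emptyset$, then for every
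$x\in X\setminus\sing(\omega)$
$$
\sup_{u\in\F}u(x)=\inf\Big\{-R_{f^*\omega}(0)+\int_\T\phi\circ f\,d\sigma\,;\
f\in\A_X,\ f(0)=x\Big\}.
$$
If $\F=\emptyset$, then the infimum is $-\infty$ for every such $x$.
\end{theorem}

For $\omega=0$ this is the Poletsky--Rosay theorem. It is due to Poletsky
\cite{Pol91,Pol93} and to Bu and Schachermayer \cite{BS92} for domains in
$\C^n$, and it was carried over to manifolds by L\'arusson and Sigurdsson
\cite{LS98,LS03} and Rosay \cite{Ros03a}.

The earlier proofs of Theorem \ref{th} known to us are reductions to that
case. In \cite{Mag11}, Siu's theorem \cite{Siu76} is used to deform nearly
extremal discs. A union of their graphs is then given a Stein neighbourhood in
$\C^4\times X$, a Mayer--Vietoris argument yields a global potential there,
and Poletsky's theorem is applied. The sequel \cite{Mag12} extends the result
to differences of positive currents, which we do not consider, by a similar
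reduction. Recently Li, Sun, Wang and Zhou \cite[Section 7]{LSWZ26} treated
smooth closed real $(1,1)$-forms, with $\phi=0$, by combining Magn\'usson's
argument with a Stein neighbourhood theorem for graphs and the Poletsky--Rosay
theorem.

The proof below is direct, and it rests on two observations. The first is that
there is no need to deform an arbitrary disc, or to solve
$dd^cP=F^*\omega$ in several variables. We simply restrict the infimum to
discs that come in a holomorphic family $F$ equipped with such a potential
$P$. The new envelope is usc for trivial reasons, and once it is known to be
$\omega$-psh it has to agree with the old one. The second is that families can
be glued by correcting the \emph{centre} $x$ in $F(t,x)$. The discs may travel
far in $X$, but their centres stay in one chart. So the correction is given by
a single $\overline\partial$-equation for a map from $\D$ to $\C^n$, and one
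more Cauchy transform corrects the potential. Apart from basic facts on psh
functions, we use only the Riesz formula, the regularity of the Cauchy
transform and the contraction principle.

Several ingredients are borrowed. Covering the circle by arcs, substituting a
high power for the disc variable and averaging over rotations belong to the
classical argument \cite{Pol91,Pol93,BS92}. The closest relatives of our gluing
step are two proofs for $\omega=0$. Rosay \cite{Ros03b} approximates discs with
small $\overline\partial$ by holomorphic ones and patches them by solving a
nonlinear Cousin problem, and the idea of correcting an almost holomorphic disc
comes from there. Drinovec Drnov\v sek and Forstneri\v c \cite{DF12} cut off
the disc variable as we do, and then use the existence and gluing theorems for
dominating sprays. We use none of these results.


\section{Basic results on potentials along holomorphic maps}\label{sec:2}

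Let $F\colon Y\to X$ be a holomorphic map which sends no component of the
manifold $Y$ into $S$. The interior of $F^{-1}(S)$ is closed, because a psh
function on a domain is identically $-\infty$ as soon as it is $-\infty$ on a
nonempty open set. Hence this interior is empty.

\begin{definition}
A \emph{potential along $F$} is a function $P\colon Y\to[-\infty,+\infty)$
which is locally of the form $P=\psi\circ F+p$, where $\psi$ is a local
potential of $\omega$ and $p$ is pluriharmonic. For an $\omega$-usc function
$\phi$ we then define $\phi_P$ on $Y$ by the local formula
$$
\phi_P=(\phi+\psi)^\star\circ F+p.
$$
\end{definition}

The function $p$ is determined by $P$ and $\psi$, since $F^{-1}(S)$ has dense
complement. If a pluriharmonic function $\eta$ is added to $\psi$, then $\eta$
is added to $(\phi+\psi)^\star$ and $\eta\circ F$ is subtracted from $p$. Thus
$\phi_P$ is well defined. It is usc, it equals $\phi\circ F+P$ off
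$F^{-1}(S)$, it is monotone in $\phi$, and it is psh if $\phi$ is
$\omega$-psh. Taking for $F$ an inclusion we get
$\phi_\psi=(\phi+\psi)^\star$, and we use this notation from now on.

\begin{lemma}\label{riesz}
Let $f\in\A_X$ with $f(0)\notin S$. There is a potential along $f$ on some
$D_r$, $r>1$. For every such potential $P$ and every $\omega$-usc $\phi$,
$$
-R_{f^*\omega}(0)+\int_\T\phi\circ f\,d\sigma=\int_\T\phi_P\,d\sigma-P(0).
$$
\end{lemma}

\begin{proof}
For $r>1$ close to $1$ the measure $f^*\omega$ is finite on $D_r$, and by
Weyl's lemma its logarithmic potential is a potential along $f$. Any potential
$P$ along $f$ is subharmonic, with $dd^cP=f^*\omega$ and $P(0)>-\infty$. The
Riesz formula \cite[Section 3.3]{Hor94} reads
$$
P(0)=R_{f^*\omega}(0)+\int_\T P\,d\sigma,
$$
and all its terms are finite. In particular $f(\zeta)\notin S$ for almost
every $\zeta\in\T$. So $\phi\circ f=\phi_P-P$ almost everywhere on $\T$, and
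we integrate.
\end{proof}


\section{Families of discs and their envelope}\label{sec:3}

Fix $\phi$ and $\F$ as in Theorem \ref{th}. We denote by $H(f)$ the left hand
side in Lemma \ref{riesz}, and by $EH(x)$ the infimum in Theorem \ref{th}. If
$u\in\F$, and $f$ and $P$ are as in the lemma, then $u_P$ is subharmonic and
$$
u(f(0))+P(0)=u_P(0)\leq\int_\T u_P\,d\sigma\leq\int_\T\phi_P\,d\sigma
=H(f)+P(0).
$$
Therefore $u\leq EH$ on $X\setminus S$. For the opposite inequality we use a
smaller supply of discs.

\begin{definition}
A \emph{family} over an open set $V\subset X$ is a pair $(F,P)$, where
$F\colon D_r\times V\to X$ is holomorphic for some $r>1$, $F(0,x)=x$ for all
$x\in V$, and $P$ is a potential along $F$. The set $V$ need not be connected.
For $x\in X\setminus S$ we put
$$
\hat\phi(x)=\inf\{H(F(\cdot,x))\,;\ (F,P)\text{ is a family over a
neighbourhood of }x\}.
$$
\end{definition}

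Each local potential $\psi$ gives a \emph{constant family} $F(t,x)=x$,
$P(t,x)=\psi(x)$, for which $H(F(\cdot,x))=\phi(x)$. Consequently
\begin{equation}\label{chain}
u\leq EH\leq\hat\phi\leq\phi\qquad\text{on }X\setminus S,
\text{ for every }u\in\F.
\end{equation}

It remains to show that $\hat\phi$ extends to an $\omega$-psh function, and
this is a local question. Let $B\subset X$ be a coordinate ball, identified
with a ball in $\C^n$, on which $\omega$ has a potential $\psi$. We call a
family over $V\subset B$ \emph{normalized} if $P(0,\cdot)=\psi$ on $V$. Any
family over $V$ can be normalized by subtracting a pluriharmonic function of
$x$ from $P$. For a normalized family we have $\phi_P(0,\cdot)=\phi_\psi$ on
$V$, and we set
$$
M_P(x)=\int_\T\phi_P(t,x)\,d\sigma(t),\qquad x\in V.
$$
This function is usc by Fatou's lemma, and Lemma \ref{riesz} shows that
$M_P(x)=H(F(\cdot,x))+\psi(x)$ for $x\notin S$. Now define, for all $x\in B$,
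$$
v(x)=\inf M_P(x),
$$
the infimum being over the normalized families over neighbourhoods of $x$ in
$B$. As an infimum of usc functions defined on open sets, $v$ is usc on $B$.
Moreover,
\begin{equation}\label{local}
v\leq\phi_\psi\ \text{ on }B,\qquad v=\hat\phi+\psi\ \text{ on }B\setminus S.
\end{equation}


\section{Proof of the main result}\label{sec:4}

We keep the notation $B$, $\psi$, $v$. The subaverage property of $v$ will come
from the following estimate.

\begin{theorem}\label{glue}{(Gluing theorem):}
Let $h(\zeta)=x_0+\zeta\xi$, $\xi\in\C^n$, satisfy $h(\overline\D)\subset B$.
Let $(F,P)$ be a normalized family over $V\subset B$, and let $K\subset\T$ be
a compact set with $h(K)\subset V$. Then
$$
v(x_0)\leq\int_K M_P\circ h\,d\sigma
+\int_{\T\setminus K}\phi_\psi\circ h\,d\sigma.
$$
\end{theorem}

We first explain how this gives the main result.

\begin{prooftx}{Proof of Theorem \ref{th}}
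Take $h$ as above with $\xi\neq0$, a continuous function $g>v\circ h$ on $\T$,
and $\epsilon>0$. Every point of $\T$ lies in an open arc on which
$M_P\circ h$ is defined and less than $g$, for some normalized family $(F,P)$.
By compactness there are disjoint closed arcs $K_1,\ldots,K_m$, whose union $K$
satisfies $\sigma(\T\setminus K)<\epsilon$, and normalized families
$(F_j,P_j)$ over neighbourhoods $V_j$ of $h(K_j)$, such that
$M_{P_j}\circ h<g$ on $K_j$. Since $h$ is injective we can shrink the $V_j$ to
be disjoint. With a common radius $r$, the families then form one normalized
family over $V_1\cup\dots\cup V_m$, and Theorem \ref{glue} gives
$$
v(x_0)\leq\int_\T g\,d\sigma+\epsilon\,\max_\T\,(\phi_\psi\circ h-g)^+ .
$$
Letting first $\epsilon\to0$ and then $g\searrow v\circ h$, we obtain
$v(x_0)\leq\int_\T v\circ h\,d\sigma$. Hence $v$ is psh on $B$.

So on each ball $v$ is either identically $-\infty$ or finite almost
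everywhere. By (\ref{local}) and the connectedness of $X$, the same
alternative holds on all the balls. In the first case $\hat\phi=-\infty$ on
$X\setminus S$, so (\ref{chain}) shows that $EH=-\infty$ there and that
$\F=\emptyset$. In the second case we extend $\hat\phi$ to $S$ by upper
limits, which preserves the inequality $\hat\phi\leq\phi$. At each point, a
psh function equals its upper limit along the complement of any null set, so
$(\hat\phi+\psi)^\star=v$ on $B$. Thus $\hat\phi\in\F$, and (\ref{chain})
yields $\sup\F=EH=\hat\phi$ on $X\setminus S$.
\end{prooftx}

For the gluing we need the Cauchy transform of a bounded measurable function
$k$ on $\D$, normalized to vanish at the origin,
$$
\Cau k(\zeta)=\frac1\pi\int_\D\Big(\frac1{\zeta-\eta}+\frac1\eta\Big)
k(\eta)\,dm(\eta),
$$
where $m$ is Lebesgue measure. Its classical properties
\cite[Chapter I]{Vek62} are as follows. The function $\Cau k$ is H\"older
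continuous on $\overline\D$ and $\sup|\Cau k|\leq4\sup|k|$. If $k$ is locally
H\"older continuous in $\D$, then $\Cau k$ is $C^1$ in $\D$ and
$(\Cau k)_{\bar\zeta}=k$. Here and below the subscripts $\bar\zeta$, $t$ and
$x$ denote complex partial derivatives.

\begin{prooftx}{Proof of the gluing theorem}
We shall construct a family over a neighbourhood of $x_0$ of the form
$G(\zeta,y)=F(s(\zeta),z(\zeta,y))$. The function $s$ will have modulus $1$ on
$K$ and be small away from $K$, and $z$ will be close to $y+\zeta\xi$.

\medskip\noindent{\itshape Step 1. The function $s$.}
Choose a smooth $\chi\colon\C\to[0,1]$, equal to $1$ near $K$, with compact
support $L\subset h^{-1}(V)$, and put $\Sigma=\overline\D\cap\supp d\chi$.
Take a smooth function $\lambda\leq0$ on $\T$ whose zero set is $K$. It is the
real part of the boundary values of a function $\Lambda$ which is continuous on
$\overline\D$ and holomorphic in $\D$. The function
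$w(\zeta)=\zeta e^{\Lambda(\zeta)}$ satisfies $|w|=1$ on $K$ and $|w|<1$ on
$\overline\D\setminus K$. Since $\Sigma$ is compact and misses $K$, there is
$\theta\in(0,1)$ with $|w|\leq\theta$ on $\Sigma$. For $N\geq1$ and
$\tau\in\T$ let
$$
s=\tau\chi w^N\qquad\text{on }\overline\D.
$$
Then $|s|\leq1$ and $s(0)=0$. The derivative
$s_{\bar\zeta}=\tau\chi_{\bar\zeta}w^N$ vanishes off $\Sigma$, and on $\Sigma$
both $s$ and $s_{\bar\zeta}$ are $O(\theta^N)$. All the $O$-estimates in this
proof are uniform in $\tau$.

\medskip\noindent{\itshape Step 2. The correction.}
Fix $\delta>0$ so small that the closed $2\delta$-neighbourhoods $B'$ of
$h(\overline\D)$ and $V'$ of $h(L)$ are contained in $B$ and $V$, respectively.
Choose an open set $V''$ with $V'\subset V''\subset\subset V$. As $F(0,x)=x$,
there is $\epsilon>0$ such that on $\Omega=D_{2\epsilon}\times V''$ the map $F$
takes its values in $B$ and the matrix $F_x$ is invertible. On $\Omega$ we
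have $P=\psi\circ F+p$, with $p$ pluriharmonic and $p(0,\cdot)=0$. Hence
$p=\Re q$ for the holomorphic function $q(t,x)=2\int_0^tp_t(t',x)\,dt'$.
Define holomorphic maps $A\colon\Omega\to\C^n$ and $a\colon\Omega\to\C$ by
\begin{equation}\label{field}
F_t+F_xA=0,\qquad q_t+q_xA+a=0.
\end{equation}
They are bounded and Lipschitz on the compact set
$\overline D_\epsilon\times V'$. From now on $N$ is so large that
$\theta^N\leq\epsilon$.

Let $W$ be the open ball with centre $x_0$ and radius $\delta$. The continuous
maps $b\colon\overline\D\times W\to\C^n$ which are holomorphic in the second
variable and satisfy $|b|\leq\delta$ form a complete metric space $\mathcal B$
under the supremum norm. For $b\in\mathcal B$ write
$$
z(\zeta,y)=y+\zeta\xi+b(\zeta,y).
$$
Then $|z-h(\zeta)|\leq2\delta$, so $z\in B'$, and $z\in V'$ when $\zeta\in L$.
In particular $(s,z)\in\overline D_\epsilon\times V'$ when $\zeta\in\Sigma$.
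Consider the equations
\begin{equation}\label{fixed}
b=\Cau\big(s_{\bar\zeta}\,A(s,z)\big),\qquad
c=\Cau\big(s_{\bar\zeta}\,a(s,z)\big),
\end{equation}
where $\Cau$ acts in $\zeta$ and the products are taken to be zero off
$\Sigma$. The right hand sides are continuous on $\overline\D\times W$ and
holomorphic in $y$. Their supremum norms, and their Lipschitz constants with
respect to $b$, are $O(\theta^N)$. For large $N$ the first equation therefore
has a solution $b\in\mathcal B$ by the contraction principle, and the second
one then defines $c$. We have
\begin{equation}\label{small}
b(0,y)=0,\qquad c(0,y)=0,\qquad|b|+|c|=O(\theta^N).
\end{equation}
Since $b$ is H\"older continuous in $\zeta$, the two products in (\ref{fixed})
are locally H\"older continuous in $\D$. Thus $z$ and $c$ are $C^1$ in
$\zeta\in\D$ and
\begin{equation}\label{dbar}
z_{\bar\zeta}=s_{\bar\zeta}\,A(s,z),\qquad
c_{\bar\zeta}=s_{\bar\zeta}\,a(s,z).
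\end{equation}

\medskip\noindent{\itshape Step 3. The new family.}
Extend $F$, $P$ and $\phi_P$ to $\{0\}\times B$ by giving them the values $x$,
$\psi(x)$ and $\phi_\psi(x)$ at $(0,x)$. This agrees with their values on
$\{0\}\times V$. The map $(s,z)$ sends $\overline\D\times W$ into the compact
set
$$
Z=(\overline\D\times V')\cup(\{0\}\times B'),
$$
so we may define
$$
G=F(s,z),\qquad Q=P(s,z)+\Re c\qquad\text{on }\D\times W.
$$
By (\ref{small}), $G(0,y)=y$ and $Q(0,y)=\psi(y)$. We claim that $G$ is
holomorphic, that $Q$ is a potential along $G$, and that
\begin{equation}\label{weight}
\phi_Q=\phi_P(s,z)+\Re c.
\end{equation}
We check this near a point $(\zeta_0,y_0)$, recalling that a continuous,
separately holomorphic map is holomorphic.

If $\zeta_0\notin\Sigma$, then $s$, $z$ and $c$ are holomorphic near the point
by (\ref{dbar}). When $\zeta_0\in L$, the map $(s,z)$ takes its values in
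$D_r\times V$ nearby, and the claims follow by composition. When
$\zeta_0\notin L$, we have $s=0$, $G=z$ and $Q=\psi\circ G+\Re c$ nearby, and
the claims are again clear.

If $\zeta_0\in\Sigma$, then $(s,z)$ takes its values in $\Omega$ nearby. The
chain rule, (\ref{dbar}) and (\ref{field}) give
$$
G_{\bar\zeta}=s_{\bar\zeta}\,(F_t+F_xA)=0,\qquad
\big(q(s,z)+c\big)_{\bar\zeta}=s_{\bar\zeta}\,(q_t+q_xA+a)=0.
$$
So $G$ and $q(s,z)+c$ are holomorphic. As
$Q=\psi\circ G+\Re(q(s,z)+c)$ and $\phi_P=\phi_\psi\circ F+\Re q$ on $\Omega$,
the claims hold here too.

It follows that for $0<\rho<1$ the maps $G(\rho t,y)$ and $Q(\rho t,y)$,
defined for $(t,y)\in D_{1/\rho}\times W$, form a normalized family over $W$.
By the definition of $v$,
\begin{equation}\label{compete}
v(x_0)\leq\int_\T\phi_Q(\rho\zeta,x_0)\,d\sigma(\zeta).
\end{equation}

\medskip\noindent{\itshape Step 4. The estimate.}
The function $\phi_P$ is usc on each of the two closed sets that make up $Z$,
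and hence on $Z$. Let $\gamma\geq\phi_P$ be a real continuous function on $Z$.
Insert (\ref{weight}) in (\ref{compete}), replace $\phi_P$ by $\gamma$, and
let $\rho\to1$. Since $z(\zeta,x_0)=h(\zeta)+b(\zeta,x_0)$, the bound
(\ref{small}) and the uniform continuity of $\gamma$ give
$$
v(x_0)\leq\int_\T\gamma\big(\tau\chi(\zeta)w(\zeta)^N,h(\zeta)\big)
\,d\sigma(\zeta)+\epsilon_N,
$$
where $\epsilon_N$ does not depend on $\tau$ and tends to $0$. We average this
inequality over $\tau\in\T$ and let $N\to\infty$. On $K$ we have
$|\chi w^N|=1$, while $\chi w^N\to0$ pointwise on $\T\setminus K$. By rotation
invariance and dominated convergence,
$$
v(x_0)\leq\int_K\int_\T\gamma(t,h(\zeta))\,d\sigma(t)\,d\sigma(\zeta)
+\int_{\T\setminus K}\gamma(0,h(\zeta))\,d\sigma(\zeta).
$$
Finally we let $\gamma$ run through a sequence decreasing to $\phi_P$ on $Z$.
The theorem follows by monotone convergence.
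\end{prooftx}


\end{document}
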